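\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Comments}[Theorem]{Comments}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Regular Singular Stratifications with Four Singular Points\\ by Matrix Factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van der Put used Mumford groups to show that, in positive characteristic, every linear algebraic group whose identity component is generated by tori is a subquotient of the differential Galois group of a regular singular stratification with four singular points. We give an elementary proof. One factorization of a matrix of Laurent series realizes every group generated by two semisimple elements, and a wreath product reduces the theorem to this case. The accompanying results on tame fundamental groups and Mumford curves follow from the same construction.
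\end{abstract}

\section{Introduction and summary}\label{s1}

Throughout, $C$ is an algebraically closed field of characteristic $p>0$, complete for a non-trivial absolute value. We fix any $\lambda\in C$ with $0<|\lambda|<1$ and put $S=\{0,\lambda,1,\infty\}$. Linear algebraic groups over $C$ are reduced. A subset \emph{topologically generates} such a group if it generates a Zariski dense subgroup.

A \emph{stratification} on a smooth curve is a vector bundle with an action of the sheaf of differential operators. A stratification on $\PP^1\setminus S$ is \emph{regular singular} if it extends to a vector bundle on $\PP^1$ which, near each point of $S$, is stable under all $t^n\partial_t^{(n)}$. Here $t$ is a local parameter and $\partial_t^{(n)}t^k=\binom kn t^{k-n}$.

These notions go back to Gieseker \cite{Gie}. Their Galois theory was developed by Matzat and van der Put \cite{MP} and by dos Santos \cite{Sa}. In characteristic zero every linear algebraic group occurs for some regular singular equation; see \cite{SW}, and \cite{BW} for recent refinements. In characteristic $p$ the identity component has to be generated by its maximal tori \cite[Theorem~3.7]{vdP}. The concluding result of \cite{vdP}, displayed in its introduction, says that up to subquotients there is no other restriction.

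\begin{Theorem}[van der Put]\label{main}
Let $G$ be a linear algebraic group over $C$ whose identity component $G^o$ is generated by its maximal tori. Then some regular singular stratification on $\PP^1\setminus S$ has a differential Galois group $G_1$ with closed subgroups $G_3\lhd G_2\lhd G_1$ such that $[G_1:G_2]$ is finite and $G_2/G_3\cong G$ as algebraic groups.
\end{Theorem}

The proof in \cite{vdP} needs discontinuous subgroups of $\mathrm{PGL}_2(C)$ with four branch points, the rigid analytic quotients by these groups, rigid stratified bundles, and rigid GAGA. The proof below uses none of these. Its only substantial inputs are the Galois correspondence for Picard--Vessiot fields and Weierstrass preparation in one variable.

Section~\ref{s2} contains two lemmas on Laurent series. In Section~\ref{s3} we factor a single matrix and obtain:

\smallskip
\emph{A linear algebraic group that is topologically generated by two semisimple elements is the differential Galois group of a regular singular stratification on $\PP^1\setminus S$.}
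\smallskip

\noindent For generators of finite order, compare \cite[Section~3.3]{vdP}. Allowing infinite order lets us take for $G_1$ an explicit subgroup of a wreath product of $G$ with a cyclic group. This proves Theorem~\ref{main} in Section~\ref{s4}.

Section~\ref{s5} derives the statements which accompany the theorem in \cite[Corollary~5.5 and Observations~5.6]{vdP}, on tame fundamental groups and on Mumford curves. Rigid geometry enters only there, to recognize a curve as a Mumford curve.

The method is patching. Matrix factorization was applied to Riemann's problem by Birkhoff \cite{Bi}, and patching of cyclic coverings is due to Harbater \cite{Ha}, with an elementary version by Haran and V\"olklein \cite{HV}. The closest earlier work is that of Bachmayr, Harbater and Hartmann \cite[Section~2]{BHH}, who patch differential equations in characteristic zero. Steps~2 and~4 in the proof of Theorem~\ref{two} follow their argument. What we add is the use of $p$-adically small exponents, which makes the factorization immediate, the bound on the poles in Step~3, and the reduction in Section~\ref{s4}. That reduction is in the spirit of the wreath product embeddings of B.H.~and H.~Neumann \cite{NN}.

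\section{Iterative differential equations on a circle}\label{s2}

\subsection{Picard--Vessiot theory}

Put $K=C(z)$, with the higher derivation $\partial^{(n)}=\partial_z^{(n)}$. We use the following standard facts \cite[Section~3]{MP}. Let $K\subset F\subset L$ be fields with compatible higher derivations and with field of constants $C$. Let $Y\in\GL_d(L)$ be such that all $\partial^{(n)}(Y)Y^{-1}$ have entries in $F$. Then the field $F(Y)$ generated by the entries of $Y$ is a Picard--Vessiot field. Its differential automorphisms over $F$ have the form $Y\mapsto Yg$, and these $g$ form a closed subgroup $\Gal(Y/F)$ of $\GL_d(C)$, the \emph{differential Galois group}.

By the \emph{Galois correspondence}, the fixed field of $\Gal(Y/F)$ is $F$, and every closed subgroup is the differential Galois group of $Y$ over its fixed field. The fixed field of a closed normal subgroup of finite index is a Galois extension of $F$, with the quotient as its group.

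\subsection{Laurent series}

Put $\varrho=|\lambda|^{1/2}$ and let
\[
R=\Big\{f=\sum_{k\in\ZZ}f_kz^k \;\Big|\; f_k\in C,\ |f_k|\varrho^k\to0 \text{ for } k\to\pm\infty\Big\},
\qquad \|f\|=\max_k|f_k|\varrho^k .
\]
The ring $R$ is complete, and it is a domain because the norm is multiplicative. Matrices get the maximum norm. Let $R_+$ and $R_-$ be the closed subrings of series with only exponents $k\ge0$, respectively $k\le 0$. Write $L$, $K_+$, $K_-$ for the fields of fractions of $R$, $R_+$, $R_-$. All three contain $K$. Comparing coefficients gives
\begin{equation}\label{liou}
R_+\cap z^NR_-=\{\text{polynomials in $z$ of degree}\le N\}.
\end{equation}

The $\partial^{(n)}$ act termwise on $R$ and extend to $L$. We collect them in the homomorphism
\[
\tau\colon L\to L[[T]],\qquad \tau(f)=f\big((1+T)z\big)=\sum_{n\ge0}z^n\partial^{(n)}(f)\,T^n,
\]
which maps $R_\pm$ into $R_\pm[[T]]$.

For $\alpha\in\ZZ_p$ the binomial series define units $(1-\lambda/z)^\alpha\in R_-$ and $(1-z)^\alpha\in R_+$. They are multiplicative and continuous in $\alpha$, since $(1-x)^{q\alpha}=(1-x^q)^\alpha$ for every power $q$ of $p$. The formulas
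\begin{equation}\label{tau}
\frac{\tau\big((1-\lambda/z)^\alpha\big)}{(1-\lambda/z)^\alpha}=\Big(1+\frac{z}{z-\lambda}T\Big)^{\alpha}(1+T)^{-\alpha},
\qquad
\frac{\tau\big((1-z)^\alpha\big)}{(1-z)^\alpha}=\Big(1+\frac{z}{z-1}T\Big)^{\alpha}
\end{equation}
are clear for $\alpha\in\ZZ$, and so hold for all $\alpha$ by continuity of each coefficient.

\begin{Lemma}\label{fields}\quad
\begin{enumerate}\itemsep=0pt
\item[$(1)$] The field of constants of $L$ is $C$.
\item[$(2)$] $K_+\cap K_-=K$.
\item[$(3)$] Each of the conditions $(1-\lambda/z)^\alpha\in K_+$ and $(1-z)^\alpha\in K_-$ is equivalent to $\alpha\in\ZZ$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $g/h$ be constant, with $g,h\in R$, and put $c_k=g_kh-h_kg$. Then
\[
0=h\tau(g)-g\tau(h)=\sum_k c_kz^k(1+T)^k .
\]
Let $q$ be a power of $p$. Modulo $T^q$, the power $(1+T)^k$ depends only on $k\bmod q$, and these $q$ powers form a basis of $R[T]/(T^q)$. Hence $\sum_{k\equiv j\bmod q}c_kz^k=0$ for every $j$. Letting $q\to\infty$ gives $c_j=0$. For $h_j\ne0$ this says $g/h=g_j/h_j\in C$.

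(2) By Weierstrass preparation, a non-zero element of $R_\pm$ is a unit of $R_\pm$ times a polynomial in $z^{\pm1}$. So for $f\in K_+\cap K_-$ there are a non-zero $g\in C[z]$ and an $N$ with $gf\in R_+\cap z^NR_-$. Apply \eqref{liou}.

(3) Suppose that $f=(1-\lambda/z)^\alpha$ lies in $K_+$. View $K_+$ as a subfield of $C((z))$ and let $k$ be the order of $f$ there. Then $\tau(f)/f$ lies in $C[[z,T]]$ and equals $(1+T)^k$ at $z=0$. By \eqref{tau} it equals $(1+T)^{-\alpha}$ at $z=0$. Thus $\alpha=-k$. The converse is clear. The second case follows by applying the automorphism $z\mapsto\lambda/z$ of $R$, which interchanges $R_+$ and $R_-$.
\end{proof}

The second lemma is the simplest form of Cartan's lemma.

\begin{Lemma}\label{factor}
Let $c$ be a $d\times d$ matrix over $R$ with $\|c-1\|<1$. Then $P_+=P_-c$ for some $P_+\in\GL_d(R_+)$ and $P_-\in\GL_d(R_-)$.
\end{Lemma}

\begin{proof}
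Let $\pi$ delete the terms with $k\ge0$ from a series. The map $u\mapsto-\pi\big((1+u)(c-1)\big)$ is a contraction on the matrices over $\pi(R)$ of norm at most $\|c-1\|$. Let $u$ be its fixed point, and put $P_-=1+u$ and $P_+=P_-c$. Then $\pi(P_+)=u+\pi\big(P_-(c-1)\big)=0$, so $P_+$ has entries in $R_+$. Since $\|P_\pm-1\|<1$, the geometric series inverts $P_\pm$ over $R_\pm$.
\end{proof}

\section{Groups generated by two semisimple elements}\label{s3}

\begin{Theorem}\label{two}
Let $H\subset\GL_d(C)$ be topologically generated by semisimple elements $s_1$ and $s_2$. Then $H$ is the differential Galois group of a regular singular stratification $M$ on $\PP^1\setminus S$.
\end{Theorem}

\begin{proof}
Let $D_i$ be the Zariski closure of $\langle s_i\rangle$.

\smallskip
\emph{Step 1: the local equations.} Write $s_1=g\operatorname{diag}(\xi_1,\dots,\xi_d)g^{-1}$. The subgroup of $C^*$ generated by the $\xi_j$ is the product of a free abelian group of finite rank and a cyclic group of order $e$ prime to $p$. It embeds into $\ZZ_p/\ZZ$, because $1/e\in\ZZ_p$ and $\ZZ_p$ has infinite rank. Fix an embedding and let $\alpha_j\in\ZZ_p$ represent the image of $\xi_j$. Put
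\[
a_1=g\operatorname{diag}\big((1-\lambda/z)^{\alpha_1},\dots,(1-\lambda/z)^{\alpha_d}\big)g^{-1}.
\]
By \eqref{tau} and Lemma~\ref{fields}(1), the group $\Gal(a_1/K_+)$ is defined. Like $D_1$, it is a closed subgroup of the torus $g\operatorname{diag}(*,\dots,*)g^{-1}$. A character $(k_1,\dots,k_d)\in\ZZ^d$ of this torus is trivial on $\Gal(a_1/K_+)$ if and only if $(1-\lambda/z)^{\sum k_j\alpha_j}\in K_+$. By Lemma~\ref{fields}(3) this means $\sum k_j\alpha_j\in\ZZ$, that is, $\prod\xi_j^{k_j}=1$. So the same characters are trivial on both subgroups, and
\[
\Gal(a_1/K_+)=D_1 .
\]
In the same way, $s_2$ and powers of $1-z$ give a matrix $a_2$ with $\Gal(a_2/K_-)=D_2$.

\smallskip
\emph{Step 2: the factorization.} The exponents may be changed by integers, and $\ZZ$ is dense in $\ZZ_p$. We take them so close to $0$ that $\|a_2a_1^{-1}-1\|<1$. Lemma~\ref{factor}, applied to $c=a_2a_1^{-1}$, gives a matrix
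\begin{equation}\label{Y}
Y=P_+a_1=P_-a_2\in\GL_d(R),\qquad P_\pm\in\GL_d(R_\pm).
\end{equation}

\emph{Step 3: the singularities.} Put $A_n=z^n\partial^{(n)}(Y)Y^{-1}$. Then
\[
\sum_nA_nT^n=\tau(P_+)\cdot\tau(a_1)a_1^{-1}\cdot P_+^{-1}=\tau(P_-)\cdot\tau(a_2)a_2^{-1}\cdot P_-^{-1}.
\]
By \eqref{tau}, the coefficient of $T^j$ in $\tau(a_1)a_1^{-1}$ is a polynomial of degree at most $j$ in $z/(z-\lambda)$. Hence $(z-\lambda)^nA_n$ has entries in $R_+$. Likewise $(1-1/z)^nA_n$ has entries in $R_-$. So $(z-\lambda)^n(z-1)^nA_n$ has entries in $R_+\cap z^{2n}R_-$, and \eqref{liou} gives
\[
A_n=\frac{B_n(z)}{(z-\lambda)^n(z-1)^n},\qquad B_n\text{ a polynomial matrix of degree at most }2n .
\]

Consider the free $O_{\PP^1}$-module spanned by the rows of $Y$. Its restriction $M$ to $\PP^1\setminus S$ is stable under all $\partial^{(n)}$, so it is a stratification. Near $x\in\{0,\lambda,1\}$ the module is stable under all $(z-x)^n\partial^{(n)}$. Near $\infty$ it is stable under all $z^n\partial^{(n)}$. For $w=1/z$ we have $\tau(w)=w/(1+T)$, so each $w^n\partial_w^{(n)}$ is an integral combination of the $z^j\partial^{(j)}$. Thus $M$ is regular singular. Its Picard--Vessiot field is $E=K(Y)\subset L$.

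\smallskip
\emph{Step 4: the group.} By \eqref{Y} and Step~1, $\Gal(Y/K_+)=D_1$ and $\Gal(Y/K_-)=D_2$. Restricting automorphisms to $E$ shows that $\Gal(Y/K)$ contains $D_1$ and $D_2$, and hence $H$. An element of $E$ fixed by $H$ is fixed by $D_1$, so it lies in $K_+$. It is fixed by $D_2$, so it lies in $K_-$. By Lemma~\ref{fields}(2) we get $E^H=K$, and therefore $H=\Gal(Y/K)$.
\end{proof}

\section{The inverse problem on $\PP^1\setminus S$}\label{s4}

\begin{proof}[Proof of Theorem~\ref{main}]
For dimension reasons, finitely many tori $\mathbb T_1,\dots,\mathbb T_k$ generate $G^o$. Allowing repetitions, choose $f_1,\dots,f_k\in G$ that meet every component of $G$.

The group $C^*$ has infinite rank, since $\lambda$ is transcendental over $\mathbb F_p$. So the torus $\mathbb T_1\times\dots\times\mathbb T_k$ has a point $(t_1,\dots,t_k)$ with multiplicatively independent coordinates. Every positive power of this point generates the torus topologically.

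Choose integers $r\ge2k$ and $e\ge2$, both prime to $p$. Put $I=\ZZ/re\ZZ$ and let $I_j=j+rI$, a coset with $e$ elements. For $G\subset\GL(W)$ we form the wreath product $G^I\rtimes\langle\sigma\rangle\subset\GL(W^I)$, where $\sigma$ shifts the coordinates by one step. Define $h\in G^I$ as follows, for $1\le j\le k$:
\begin{itemize}\itemsep=0pt
\item all coordinates of $h$ in $I_j$ are $t_j$;
\item one coordinate of $h$ in $I_{k+j}$ is $f_j$, and another is $f_j^{-1}$;
\item all remaining coordinates are $1$.
\end{itemize}
Put $s_1=\sigma$ and $s_2=h\sigma^r$, and let $G_1$ be the group they topologically generate.

The element $s_1$ has order prime to $p$, so it is semisimple. The power $s_2^e$ lies in $G^I$. Its $i$th coordinate is the product, in some order, of the coordinates of $h$ in $i+rI$. Therefore
\begin{equation}\label{power}
s_2^e=\delta_1(t_1^e)\cdots\delta_k(t_k^e),
\end{equation}
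where $\delta_j(g)\in G^I$ has the coordinate $g$ throughout $I_j$ and $1$ elsewhere. This element is semisimple. Unipotent elements have $p$-power order and $p\nmid e$, so $s_2$ is semisimple too. By Theorem~\ref{two}, $G_1$ is the differential Galois group of a regular singular stratification on $\PP^1\setminus S$.

The subgroup $G_2=G_1\cap G^I$ is normal of index $re$ in $G_1$. Let $\operatorname{pr}\colon G_2\to G$ be the projection to the coordinate $0\in I_0$. By \eqref{power} and the choice of the $t_j$, the group $G_2$ contains each $\delta_j(\mathbb T_j)$. Conjugating by powers of $\sigma$, we see that it contains each $\delta_0(\mathbb T_j)$, and hence $\delta_0(G^o)$. So $\delta_0$ is a section of $\operatorname{pr}$ over $G^o$. Moreover $G_2$ contains all shifts of $h$, so the image of $\operatorname{pr}$ contains every $f_j$. Thus $\operatorname{pr}$ is surjective and separable, and it induces an isomorphism $G_2/G_3\cong G$ for $G_3=\ker(\operatorname{pr})$.
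\end{proof}

\section{Tame coverings and Mumford curves}\label{s5}

We keep the notation of Theorem~\ref{two} and its proof.

\begin{Proposition}\label{cover}
Suppose that $s_1$ and $s_2$ have finite orders $\ell$ and $m$. Let $N\lhd H$ be a closed subgroup of finite index which meets $\langle s_1\rangle$ and $\langle s_2\rangle$ trivially. Let $X\to\PP^1$ be the Galois covering with function field $C(X)=E^N$.
\begin{enumerate}\itemsep=0pt
\item[$(1)$] The covering is unramified outside $S$ and tame, with ramification index $\ell$ over $0,\lambda$ and $m$ over $1,\infty$.
\item[$(2)$] The pullback of $M$ extends to a stratification on all of $X$, with differential Galois group $N$.
\item[$(3)$] If $1/\ell+1/m<1$, then $X$ is a Mumford curve.
\end{enumerate}
\end{Proposition}

\begin{proof}
The orders $\ell$ and $m$ are prime to $p$, because $s_1$ and $s_2$ are semisimple. The exponents $\alpha_j$ generate $\frac1\ell\ZZ/\ZZ$. So $EK_+=K_+(a_1)=K_+(y)$ with $y=(1-\lambda/z)^{1/\ell}$. The Galois group $\langle s_1\rangle$ of this extension of $K_+$ acts faithfully on $C(X)$. Hence
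\begin{equation}\label{kummer}
C(X)K_+=EK_+=K_+(y).
\end{equation}
The same holds for $K_-$ and $(1-z)^{1/m}$. We argue over the disc $|z|\le\varrho$, using $K_+$. The disc $|z|\ge\varrho$, which includes $\infty$, is treated in the same way with $K_-$.

(1) Let $|x|\le\varrho$. Taylor expansion embeds $K_+$ into $C((z-x))$. This extends to an embedding of $K_+(y)$ into the field $F_x$ obtained from $C((z-x))$ by adjoining an $\ell$th root of $1-\lambda/z$. The embedding respects the higher derivations, since these extend uniquely to separable algebraic extensions. By \eqref{kummer}, $F_x$ is the completion of $C(X)$ at a point over $x$. Its degree over $C((z-x))$ is $\ell$ for $x=0,\lambda$, and $1$ otherwise.

(2) We have just embedded $E$ into the completion of $C(X)$ at one point of each fibre. Since $H$ permutes each fibre transitively, there is such an embedding at every point $\xi\in X$. Let $u$ be a local parameter at $\xi$ and view $Y$ in $\GL_d(C((u)))$. Choose $B\in\GL_d(C(X))$ so close to $Y^{-1}$ that $BY\in\GL_d(C[[u]])$. Then all $\partial_u^{(n)}(BY)(BY)^{-1}$ have entries in $C(X)\cap C[[u]]=O_{X,\xi}$. So the rows of $BY$ span a lattice at $\xi$ which is stable under all differential operators. These lattices, for $\xi$ over $S$, define the extension. Its group is $\Gal(Y/E^N)=N$.

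(3) By (1), the genus of $X$ satisfies $2g-2=2[H:N](1-1/\ell-1/m)>0$. As $X$ is smooth, the affinoid algebra of its part over $|z|\le\varrho$ is the integral closure of $R_+$ in $C(X)\otimes_KK_+$. By \eqref{kummer}, this tensor product is a product of copies of $K_+(y)$. So this part of $X$ is a disjoint union of copies of the corresponding part of the rational curve $y^\ell=1-\lambda/z$.

It follows that $X$ is covered by finitely many affinoids, each isomorphic to an affinoid subdomain of $\PP^1$. Consequently all components of its stable reduction are rational. By Mumford's theorem, a curve of genus at least $2$ with this property is a Mumford curve; see \cite{Mu} and \cite{PT}.
\end{proof}

\begin{Corollary}\label{finite}
Let $F$ be an algebraically closed field of characteristic $p$, and let $\lambda\in F$ be transcendental over $\mathbb F_p$. For every finite group $G$ there are a finite quotient $G_1$ of $\pi_1^{\rm tame}(\PP^1_F\setminus\{0,\lambda,1,\infty\})$ and subgroups $G_3\lhd G_2\lhd G_1$ with $G_2/G_3\cong G$.
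\end{Corollary}

\begin{proof}
The tame fundamental group of a smooth connected curve is invariant under extension of the algebraically closed base field \cite[Theorem~1.1]{La}. Passing through $\overline{\mathbb F_p(\lambda)}$, we may replace $F$ by the completed algebraic closure $C$ of $\mathbb F_p((\lambda))$. The group $G_1$ of Section~\ref{s4} is finite. Apply Proposition~\ref{cover}(1) with $H=G_1$ and $N=\{1\}$.
\end{proof}

Finally we recover \cite[Corollary~5.5]{vdP}, in which the orders of the two generators are prescribed. The induced representation in the proof is the one used there.

\begin{Corollary}\label{mumford}
Let $\ell,m>1$ be prime to $p$ and not both equal to $2$, and let $\Gamma=C_\ell*C_m$ be the free product of the cyclic groups of these orders. Let $G$ be a topologically finitely generated linear algebraic group over $C$.
\begin{enumerate}\itemsep=0pt
\item[$(1)$] There is a Mumford curve $X$, Galois over $\PP^1$, unramified outside $S$ and tame over $S$, which carries a stratification without singularities whose differential Galois group is $G$.
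\item[$(2)$] Some regular singular stratification on $\PP^1\setminus S$ has a differential Galois group $G_1$ which contains a dense image of $\Gamma$ and a closed normal subgroup $G_2$ of finite index that maps onto $G$.
\end{enumerate}
\end{Corollary}

\begin{proof}
The kernel $\Phi$ of $\Gamma\to C_\ell\times C_m$ is free of rank $(\ell-1)(m-1)\ge2$ \cite[I.1.3]{Se}. The subgroups $\Delta=\Phi^n[\Phi,\Phi]$ are free, normal in $\Gamma$ and of finite index. By Schreier's formula their ranks tend to infinity with $n$. For large $n$ there is therefore a homomorphism $\Delta\to G\subset\GL(W)$ with dense image, where $W\neq0$.

Let $V=\bigoplus_{\gamma\in\Gamma/\Delta}\gamma W$ be the induced representation. Let $G_1$ and $G_2$ be the closures of the images of $\Gamma$ and $\Delta$ in $\GL(V)$. The action on the set of summands gives $G_1/G_2=\Gamma/\Delta$, and restriction to $W$ maps $G_2$ onto $G$. The images $s_1,s_2$ of the two generators of $\Gamma$ have orders $\ell$ and $m$, also modulo $G_2$. They are semisimple, so Theorem~\ref{two} gives (2).

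Proposition~\ref{cover}, with $H=G_1$ and $N=G_2$, gives $X$ and a stratification $\widetilde M$ on $X$. Its generic fibre is spanned over $C(X)$ by the rows of $Y$. Let $\varepsilon$ be the projection of $V$ onto the summand $W$. It commutes with $G_2$, so $Y\varepsilon Y^{-1}$ has entries in $E^{G_2}=C(X)$. Thus the rows of $Y\varepsilon$ span a submodule of the generic fibre, of rank $\dim W$ and stable under all $\partial^{(n)}$. The group $G_2$ acts on $Y\varepsilon$ through its restriction to $W$, so this submodule has differential Galois group $G$. Its intersection with $\widetilde M$ is a subbundle stable under all differential operators. This proves (1).
\end{proof}

\begin{Comments}\quad
\begin{enumerate}\itemsep=0pt
\item[(1)] The conclusion of Corollary~\ref{mumford}(2) is written $G\cong G_2/G_3$ in \cite{vdP}. The argument there, like ours, gives a surjective morphism $G_2\to G$ and hence an isomorphism on $C$-points. Neither argument shows that this morphism is separable. In Theorem~\ref{main} separability is part of what we prove.

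\item[(2)] We have not reproved the rigid analytic correspondences of \cite[Theorems~4.2 and~5.1]{vdP}. They are the tools that Theorem~\ref{two} replaces.

\item[(3)] The realization theorem of \cite[Section~2.2]{vdP}, on semi-direct products of a torus and a finite group, is independent of the results above. As printed it needs a further hypothesis. For $p>2$ it would realize $\mathbb G_m\rtimes C_2$, with $C_2$ acting by inversion, on $\PP^1\setminus\{0,\infty\}$. The double covering $u^2=z$ would then carry a rank one stratification of infinite order which $u\mapsto-u$ sends to its dual. But every rank one stratification on the punctured $u$-line is given by some $u^\alpha$ with $\alpha\in\ZZ_p$, and so is preserved by $u\mapsto-u$.
\end{enumerate}
\end{Comments}

\end{document}
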